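\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Expansiveness of Polynomial Shape Adics]{A short proof that polynomial shape adic systems are inherently expansive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37B02}
\keywords{Bratteli-Vershik system, expansiveness, recognizability}

\begin{document}

\begin{abstract}
A Bratteli-Vershik system can be studied as a symbolic system when its paths are determined by the sequences of initial segments, of some fixed length, seen along their orbits. Frick, Petersen, and Shields proved that, off an exceptional set, this happens for every ordering of every polynomial shape diagram. We give a short, self-contained proof of their theorem. It rests on the observation that a deep enough local minimum of one coordinate of the coding determines the next level of the path. For a polynomial in $q$ variables, segments of length $9q+1$ suffice, whatever the degree, the edge multiplicities, and the ordering.
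\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ordering of the edges of a Bratteli diagram defines a successor map on its infinite paths, and the resulting system is expansive if orbits can be told apart by watching a fixed number of initial edges. For the Pascal diagram with its left-right ordering one edge is enough \cite{MP}, and Frick \cite{Frick} carried this type of result over to limited scope systems. Frick, Petersen, and Shields showed that three edges are enough for any ordering of the Pascal diagram \cite{FPS17}. They later proved that all {\em polynomial shape} diagrams, among them the Pascal and Euler diagrams of every dimension, are {\em inherently expansive}, that is, expansive for every ordering \cite[Theorem 6.3]{FPS24}. These diagrams grow wider at each level, so the general theorems for bounded width or for incidence matrices of full column rank \cite{DM,BSTY} do not apply.

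Our purpose is to give a simpler proof of the theorem of \cite{FPS24}. The original proof, the only one known to us, first determines which vertices are {\em covered}, meaning that their source sets lie inside those of other vertices. It then follows two hypothetical orbits with the same coding along one chain of vertices, to reach a region of uncovered vertices, and along a second chain, which they are shown to visit alternately. We need neither covered vertices nor chains. One short lemma about minima, applied twice, takes their place. For degree $d$ and $q$ variables we obtain the coding length $9q+1$, which is smaller than the length $4dq+6q$ used in \cite{FPS24} and does not depend on $d$.

Sections \ref{sec:background} and \ref{sec:systems} contain the definitions and their immediate consequences. The argument itself consists of the two lemmas in Section \ref{sec:tiles} and the proof of Theorem \ref{thm:main} in Section \ref{sec:main}. No earlier result on expansiveness is used.

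Here is an outline. The vertices that an orbit visits at level $i$ form a bi-infinite word, which level $i+1$ divides into {\em tiles}. Two paths with the same $i$-coding give two tilings of one word, and we must show that the tilings agree. Vertices are integer vectors, and we regard one of their coordinates as a {\em height}. A lowest letter of a tile, if its height is positive, determines the tile (Lemma \ref{lem:lowest}). So the two tilings agree at the bottom of any valley of the height function that stays above $0$ and is too deep for a tile to climb out of. Such valleys occur in every block of level $i+4$ and of intermediate height, because these blocks contain two copies of one word (Lemma \ref{lem:valley}). Finally, on a stretch of time where the tilings disagree, the height moves in small steps and must get from a large value to $0$. It therefore crosses one of these blocks, which is a contradiction.

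The idea is easy to see in the Pascal diagram. There a letter can be identified with its height, and each tile, apart from two extreme ones, is made of two consecutive letters. Suppose that we see a stretch $5\cdots3\cdots5$ with no letter below $3$. A tile containing one of these $3$'s cannot contain a $5$, so it stays inside the stretch and contains no $2$. It must be the tile made of $3$'s and $4$'s. The first $3$ of the stretch is the first $3$ of its tile, so the position of that tile is determined too.

Several ingredients come from earlier work. The lowest letter of a tile is the {\em distinguished source vertex} of \cite[Definition 3.7]{FPS24}, and the first half of the proof of Lemma \ref{lem:lowest} is a counterpart of \cite[Lemma 3.9]{FPS24}. The idea of choosing a large coordinate and following it down to a middle range also comes from that paper (its Lemma 6.1). Our blocks are the occurrences of the basic blocks of \cite{MP,FPS17}. Depth and common cuts come from \cite{DM}, and locating cuts by means of recognizable subwords is a standard method in the study of substitutions \cite{Mosse,BSTY}. Our contribution is the use of minima and valleys to produce common tiles.

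\section{Background}\label{sec:background}

We use the terminology of \cite{FPS24}; see also \cite{HPS}. A Bratteli diagram has finite vertex sets $\V_0,\V_1,\dots$, where $\V_0$ contains only the root, and finitely many edges from each level to the next. Its path space $X$ consists of the infinite paths $x=x_0x_1\dots$ from the root, with the topology generated by the cylinder sets. The edge $x_n$ starts at a vertex $v_n(x)\in\V_n$. The {\em orbit} of $x$ is the set of paths that differ from $x$ in only finitely many edges.

An {\em ordering} $\xi$ is a choice of a total order on the edges entering each vertex. Two paths in one orbit, or two finite paths from the root to one vertex, are compared at the last edge where they differ. The {\em Vershik map} $T$ sends a path to the next larger one. Let $X'_\xi$ be the set of paths whose edges are eventually all maximal or eventually all minimal. If $x\notin X'_\xi$, then $T^tx$ is defined for every $t\in\Z$, and these paths make up the orbit of $x$. Let $X(\xi)$ be the set of paths outside $X'_\xi$ whose orbits are dense.

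\begin{definition}\label{def:expansive}
The {\em $i$-coding} of a path $x\notin X'_\xi$ is the sequence, indexed by $t\in\Z$, whose $t$'th term is the string of the first $i$ edges of $T^tx$. Two paths form a {\em depth $i$ pair} if their $i$-codings are equal and their $(i+1)$-codings are not. A diagram with a dense orbit is {\em inherently expansive} if for each ordering $\xi$ there is an $i$ such that the $i$-coding is injective on $X(\xi)$.
\end{definition}

Fix $x\notin X'_\xi$ and $n\geq 1$, and group two times $t,t'$ together when $T^tx$ and $T^{t'}x$ have the same edges from level $n$ onward. Paths with a given tail from level $n$ are consecutive in the order, so each group is a finite interval of $\Z$. We call it an {\em $n$-block} of $x$. Its {\em label} is the vertex $v_n(T^tx)$ shared by all its times $t$. (Adjacent blocks may have the same label.) The definition of $T$ gives the following two properties of an $n$-block with label $w$.
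\begin{itemize}
\item[(B1)] As $t$ runs through the block, the first $n$ edges of $T^tx$ run through all the paths from the root to $w$, once each and in increasing order.
\item[(B2)] For $1\le m<n$, the block is a disjoint union of $m$-blocks, one for each path from level $m$ to $w$, each labeled by the initial vertex of its path.
\end{itemize}

\section{Polynomial shape diagrams}\label{sec:systems}

Fix integers $q\geq 2$ and $d\geq 1$. For $w\in\Z^q$ write $|w|=w(1)+\dots+w(q)$. Inequalities between vectors are meant coordinatewise, and $e_1,\dots,e_q$ is the standard basis.

\begin{definition}[{\cite[Definition 3.2]{FPS24}}]
A diagram has {\em polynomial shape}, of degree $d$ in $q$ variables, if
\[
\V_n=\{w\in\Z^q: w\geq 0,\ |w|=nd\}\qquad\text{for all } n\geq 0,
\]
and there is at least one edge from $u\in\V_n$ to $w\in\V_{n+1}$ exactly when $u\leq w$. The numbers of edges are otherwise arbitrary.
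\end{definition}

Thus $\V_n$ lists the exponents of the monomials in $p^n$, where $p$ is homogeneous of degree $d$ in $q$ variables and all its coefficients are positive. From now on we work in such a diagram, with an arbitrary ordering $\xi$.

For $m<n$, there is a path from $u\in\V_m$ to $w\in\V_n$ if and only if $u\leq w$, since a nonnegative integer vector with sum $(n-m)d$ splits into $n-m$ such vectors with sum $d$. In particular, a path all of whose coordinates tend to infinity has a dense orbit.

Fix a level $i\geq 1$ and call the vertices in $\V_i$ {\em letters}. A path $x\notin X'_\xi$ spells the bi-infinite word $(v_i(T^tx))_{t\in\Z}$. Let $n>i$. By (B1), the part of this word spelled on an $n$-block with label $w$ is a word $W(w)$ that depends on $w$ but not on the block or on $x$. Moreover,
\begin{equation}\label{eq:letters}
\text{a letter $u$ occurs in $W(w)$ if and only if $u\leq w$.}
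\end{equation}
For such a letter, $w-u$ is nonnegative and has sum $(n-i)d$, so
\begin{equation}\label{eq:range}
w(j)-(n-i)d\leq u(j)\leq w(j)\qquad\text{for } j=1,\dots,q.
\end{equation}

\section{Tiles and valleys}\label{sec:tiles}

Throughout this section $i>9q$, and $x,x'\notin X'_\xi$ have the same $i$-coding. Put
\[
u_t=v_i(T^tx)=v_i(T^tx').
\]
A {\em tile} is an $(i+1)$-block of $x$ or of $x'$. An interval is a {\em common tile} if it is a tile of both paths and has the same label for both.

Fix any $j\in\{1,\dots,q\}$. The {\em height} of a letter is its $j$'th coordinate, and we write $h(t)=u_t(j)$. By \eqref{eq:range},
\begin{equation}\label{eq:tile}
|h(t)-h(t')|\leq d\qquad\text{whenever $t$ and $t'$ lie in one tile.}
\end{equation}

\begin{lemma}[Lowest Letter]\label{lem:lowest}
Let $J\subseteq\Z$ be an interval, possibly infinite, and let $t$ be the first or the last time in $J$ at which $h$ attains its minimum over $J$. Suppose that $h(t)>0$, and that the tile of $x$ and the tile of $x'$ containing $t$ both lie in $J$. Then $t$ belongs to a common tile.
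\end{lemma}

\begin{proof}
Let $w$ be the label of either of the two tiles, so that $u_t\leq w$. Suppose that $u_t(k)<w(k)$ for some $k\neq j$. Since $u_t(j)>0$, the vector $u_t-e_j+e_k$ is a letter, and it is $\leq w$. By \eqref{eq:letters} it occurs in the tile, hence in $J$, although its height is $h(t)-1$. This contradiction shows that $w=u_t+de_j$.

The two tiles therefore have the same label $w$ and spell the same word $W(w)$. In both of them $t$ is the position of the first (respectively, last) occurrence of $u_t$ in this word. So they are the same interval.
\end{proof}

\begin{lemma}[Valley]\label{lem:valley}
Let $B$ be an $(i+4)$-block of $x$ whose label $z$ satisfies $4d<z(j)\leq 9d$. Then $0<h\leq 9d$ on $B$, and $B$ contains a common tile.
\end{lemma}

\begin{proof}
The bounds on $h$ follow from \eqref{eq:range}. The coordinates of $z$ other than the $j$'th add up to at least $(i-5)d>3(q-1)d$, so $z(k)\geq 3d$ for some $k\neq j$. Let
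\[
v=z-de_j-de_k\in\V_{i+2}.
\]
There is a path from $v$ to $z$ through $z-de_j$ and another through $z-de_k$. By (B2), $B$ contains two disjoint copies of the word $W(v)$. Since $v(j),v(k)\geq 2d$, \eqref{eq:letters} shows that this word contains the letter $v-2de_k$, of height $v(j)$, and the letter $v-2de_j$, of height $v(j)-2d$.

Choose one occurrence of $v-2de_k$ in $W(v)$, and let $a<b$ be the corresponding times in the two copies. The interval $[a,b]\subseteq B$ includes the first copy from the chosen position on and the second copy up to that position, so every letter of $W(v)$ occurs in it. Hence, if $t$ is the first time at which $h$ attains its minimum over $[a,b]$, then
\[
0<h(t)\leq v(j)-2d,\qquad\text{while}\qquad h(a)=h(b)=v(j).
\]
By \eqref{eq:tile}, a tile containing $t$ contains neither $a$ nor $b$, and so it lies in $[a,b]$. Now apply Lemma \ref{lem:lowest} with $J=[a,b]$.
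\end{proof}

\section{Inherent expansiveness}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider a polynomial shape diagram of any degree in $q\geq 2$ variables, and let $N=9q+1$. For every ordering $\xi$ and every $i\geq N$, the set $X(\xi)$ contains no depth $i$ pair. Consequently the $N$-coding is injective on $X(\xi)$, and the diagram is inherently expansive.
\end{theorem}

\begin{proof}
Let $i\geq N$, and let $x,x'\in X(\xi)$ have the same $i$-coding. We use the notation of Section \ref{sec:tiles}. If every tile of $x$ is common, then $x$ and $x'$ have the same $(i+1)$-coding, by (B1). Suppose instead that some tile $I$ of $x$ is not common.

Say that there is a {\em common cut} between $t$ and $t+1$ if no tile of either path contains both times. The common cuts divide $\Z$ into intervals, finite or infinite. Let $D$ be the one containing $I$. Every tile that meets $D$ lies in $D$. Also,
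\begin{equation}\label{eq:nocommon}
\text{$D$ contains no common tile,}
\end{equation}
because such a tile would have a common cut at each end, so it would be all of $D$ and would equal $I$.

Pick $t_0\in D$. Since $|u_{t_0}|=id>9qd$, we can choose the coordinate $j$ that defines the height so that $h(t_0)>9d$.

We claim that $h(t_1)=0$ for some $t_1\in D$. If $D=\Z$, this holds because the dense orbit of $x$ visits every letter. If $D\neq\Z$, then $D$ is bounded on at least one side, so there is a first or a last time $t_1\in D$ at which $h$ attains its minimum over $D$. Then $h(t_1)=0$, since otherwise Lemma \ref{lem:lowest} with $J=D$ would contradict \eqref{eq:nocommon}.

Any two consecutive times in $D$ share a tile, so by \eqref{eq:tile} $h$ changes by at most $d$ at each step in $D$. Hence there is a time $t$ between $t_0$ and $t_1$ with $4d<h(t)\leq 5d$. Let $B$ be the $(i+4)$-block of $x$ containing $t$. By \eqref{eq:range}, its label $z$ satisfies $4d<z(j)\leq 9d$, so Lemma \ref{lem:valley} applies. Since $0<h\leq 9d$ on $B$, the interval $B$ contains neither $t_0$ nor $t_1$. It thus lies between them, and so inside $D$. But $B$ contains a common tile, contrary to \eqref{eq:nocommon}.

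This proves that there is no depth $i$ pair in $X(\xi)$. By induction, two paths in $X(\xi)$ with the same $N$-coding have the same $i$-coding for all $i\geq N$. Looking at time $0$, we see that all their edges agree.
\end{proof}

\begin{remark}
Density was used only once, and only for $x$, to find a letter of height $0$ when $D=\Z$. For this it is enough that at least two coordinates of $v_n(x)$ be unbounded. Indeed, one of them then has an index $k\neq j$, so $(id)e_k\leq v_n(x)$ for some $n>i$, and by \eqref{eq:letters} the letter $(id)e_k$ occurs in the $n$-block of $x$ containing time $0$. Thus the $N$-coding distinguishes each such path $x\notin X'_\xi$ from every other path outside $X'_\xi$. When $q\geq 3$, such paths need not have dense orbits.
\end{remark}

\end{document}
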